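\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hn}{\widehat\nabla}

\begin{document}

\title[Manifolds with parallel Weyl tensor]{A short proof of the
Derdzinski--Roter theorem on manifolds with parallel Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Derdzinski and Roter, a pseudo-Riemannian manifold which has
nonzero parallel Weyl tensor and is not locally symmetric has trivial real
Pontryagin classes and, if compact, zero Euler characteristic and infinite
fundamental group. We give a short proof which includes all the local theory
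it needs. We also recover their results on the Lorentzian case, and exclude
compact four-dimensional examples in every signature.
\end{abstract}

\maketitle

\section*{Introduction}
A pseudo-Riemannian manifold $(M,g)$ of dimension $n\ge4$ is said to be
\emph{essentially conformally symmetric}, or \emph{ECS}, when its Weyl tensor
$W$ is parallel and nonzero, while its curvature tensor is not parallel. Roter
\cite{R} found such metrics for all $n\ge4$, and Derdzinski and Roter
\cite{DR09} described them locally. Compact examples exist for every $n\ge5$
\cite{DR10,DT24}.

The aim of this paper is a simpler proof of the main result of \cite{DR08}.

\begin{theorem}[Derdzinski and Roter]\label{A}
If $(M,g)$ is an ECS manifold, then $p_i(M)=0$ in $H^{4i}(M,\R)$ for every
$i\ge1$. If $M$ is also compact, then $\chi(M)=0$ and $\pi_1M$ is infinite.
\end{theorem}

The argument in \cite{DR08}, the only one we know of, has three parts. The
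first concerns the \emph{Olszak distribution} $\D$, formed by the vectors $u$
with
\[
g(u,\,\cdot\,)\wedge W(x,y,\,\cdot\,,\,\cdot\,)=0\qquad\text{for all }x,y.
\]
It is null and parallel, has dimension $1$ or $2$, and contains the image of
the Ricci tensor. These facts are quoted there from earlier work
\cite{DR78,DR80,O}, summarized in \cite[Section 2]{DR09}. The second part
evaluates the Euler and Pontryagin forms, using the Gauss--Bonnet--Chern
formula for indefinite metrics and a theorem of Avez. The third excludes a
compact simply connected $M$ with $\dim\D=2$. There a flat bundle related to
Killing fields yields a fibration $M\to S^2$, the fibres are shown to be
complete flat affine manifolds, and a contradiction comes from the homotopy
exact sequence and Smith's theorem.

We prove the local facts in Section~\ref{olszak}, by applying one algebraic
lemma twice. The other two parts are replaced by one curvature computation in
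the bundle $\R\oplus\D^\perp$ (Section~\ref{flat}). It shows that $TM$ is
stably isomorphic to a flat bundle. In the simply connected case with
$\dim\D=2$ and $n>4$, it also produces a function without critical points.
Theorem~\ref{A} follows in Section~\ref{pfA}, with none of the tools just
listed. Only textbook results are quoted in our proofs.

The remaining three theorems of \cite{DR08} deal with Lorentzian metrics. We
prove them too, keeping their lettering, and in Theorem~\ref{C} we drop the
assumption on the signature.

\begin{theorem}[Derdzinski and Roter]\label{B}
Every compact Lorentzian ECS manifold has a two-fold covering which fibres
over the circle, with a fibre that carries a flat torsion-free connection and
a nonzero vector field parallel for it.
\end{theorem}

\begin{theorem}\label{C}
No four-dimensional ECS manifold, of any signature, is compact.
\end{theorem}

\begin{theorem}[Derdzinski and Roter]\label{D}
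On a Lorentzian ECS manifold, $\D$ is a line bundle. Whenever it is trivial,
as it is on a covering of degree at most two, a parallel vector field spans it.
\end{theorem}

For Theorems~\ref{B} and~\ref{D} we follow \cite{DR08}. The Lorentzian case of
Theorem~\ref{C} is derived in \cite{DR08} from geodesic completeness, a global
classification, and a nonexistence result of \cite{DR10}. We show instead that
the volume form of a finite covering is exact. The general case answers
Question~I of \cite{DR07}. Derdzinski and Terek \cite[Corollary F]{DT23}
settled it for $\dim\D=1$, while the case $\dim\D=2$ is listed as open in
\cite{T} and, to our knowledge, has remained so.

\section{Preliminaries}\label{prel}
Manifolds are connected and all objects are smooth. We write
$\ip{\,}{\,}$ for $g$, and use it to identify vectors with $1$-forms, and a
bilinear form $B$ with the endomorphism $z\mapsto B(z,\,\cdot\,)$. Thus,
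$(x\wedge y)z=\ip xzy-\ip yzx$. As in \cite{DR08}, the curvature of a
connection is
$R(x,y)=\nabla_y\nabla_x-\nabla_x\nabla_y+\nabla_{[x,y]}$. For the Levi-Civita
connection, $R(x,y)$ and $W(x,y)$ are therefore both $2$-forms and
skew-adjoint endomorphisms.

For a self-adjoint endomorphism $S$, put $K_S(x,y)=Sx\wedge y+x\wedge Sy$,
that is,
\begin{equation}\label{K}
K_S(x,y)z=S(x,z)y-S(y,z)x+\ip xzSy-\ip yzSx .
\end{equation}
Then $R=W+K_P$, where $P=(n-2)^{-1}[\rho-\mathrm{s}g/(2n-2)]$ is the Schouten
tensor, built from the Ricci tensor $\rho$ and scalar curvature $\mathrm s$.
The tensor $W$ has the algebraic symmetries of $R$, and its contractions
vanish. For an endomorphism $A$, we denote by $A\cdot W$ the tensor
\[
W(Ax,y,z,w)+W(x,Ay,z,w)+W(x,y,Az,w)+W(x,y,z,Aw).
\]
A repeated letter $e$ indicates contraction: $F(e,e)$ stands for
$\sum_i\ip{e_i}{e_i}F(e_i,e_i)$, with $e_1,\dots,e_n$ an orthonormal basis.

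\begin{remark}\label{braid}
A vector-valued trilinear mapping is zero if it is symmetric in one pair of
arguments and skew-symmetric in another. Indeed, the product of the two
transpositions has order three and acts on the mapping as $-1$.
\end{remark}

\begin{remark}\label{classes}
We take characteristic classes with real coefficients, and use the following
facts \cite[\S\S9, 11, 15 and Appendix C]{MS}. The total Pontryagin class $p$
is multiplicative under direct sums, and $p=1$ for a bundle with a flat
connection. The Euler class $\mathrm e$ of oriented bundles is multiplicative,
vanishes for line bundles, and satisfies $\mathrm e^2=p_1$ for plane bundles.
If $M$ is compact and oriented, $\mathrm e(TM)$ integrates to $\chi(M)$.
\end{remark}

\section{The Olszak distribution}\label{olszak}
From now on $(M,g)$ is an ECS manifold. Since $\operatorname{div}W=0$, the
second Bianchi identity gives the Codazzi equation
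$(\nabla_xP)y=(\nabla_yP)x$; see \cite[Chapter 16]{B}. Also, $\nabla P\ne0$
somewhere, as $R$ is not parallel.

Call a self-adjoint endomorphism $S$ of a tangent space \emph{admissible} if,
for all $x,y,z$,
\begin{gather}
K_S(x,y)\cdot W=0,\label{ad1}\\
W(x,y)Sz+W(y,z)Sx+W(z,x)Sy=0.\label{ad2}
\end{gather}
Every $\nabla_vP$ is admissible. Namely, (\ref{ad1}) for $S=\nabla_vP$ is the
covariant derivative of the Ricci identity $R(x,y)\cdot W=0$. Next, the
exterior covariant derivative of the Codazzi equation says that the cyclic sum
of $R(x,y)Pz$ is zero. So is that of $K_P(x,y)Pz$, by (\ref{K}). Hence
(\ref{ad2}) holds for $S=P$ and, after differentiation, for $S=\nabla_vP$.

Such identities are the classical starting point of the subject
\cite{DR77,DR78}; a symplectic analogue of (\ref{ad1}) is used in \cite{RT}.
We need just one contraction and one cyclic sum of (\ref{ad1}).

\begin{lemma}\label{alg}
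For an admissible $S$, define a symmetric form $U$ and a number $\lambda$ by
$U(y,w)=W(e,y,Se,w)$ and $\tr S=(n-2)\lambda$. Then, for all $y,z$,
\begin{enumerate}
\item[(a)] $nW(Sy,y)=y\wedge Uy$,
\item[(b)] if $U=0$, then $W(Sy,z)=-\lambda W(y,z)$ and
$(Sy-\lambda y)\wedge W(y,z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{K}), the four terms of $[K_S(e,x)\cdot W](e,y,z,w)=0$ are
\begin{align*}
&(\tr S)W(x,y,z,w)+(n-2)W(Sx,y,z,w),\\
&W(Sy,x,z,w)+W(y,Sx,z,w),\\
&W(Sz,y,x,w)+W(z,y,Sx,w)-\ip xzU(y,w),\\
&W(Sw,y,z,x)+W(w,y,z,Sx)+\ip xwU(y,z).
\end{align*}
The second summands of the last three lines cancel by the first Bianchi
identity. The first summands of the last two lines add up to $W(Sx,y,z,w)$, by
(\ref{ad2}). Thus,
\begin{equation}\label{contr}
(n-1)W(Sx,y)+W(Sy,x)+(\tr S)W(x,y)=x\wedge Uy,
\end{equation}
and $x=y$ gives (a).

Let $U=0$. Polarizing (a) we get $W(Sy,x)=-W(Sx,y)$, which turns (\ref{contr})
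into the first equality in (b). So $S$ may be replaced by $-\lambda$ in any
argument of $W$. By (\ref{K}) and (\ref{ad1}), we then have $A\cdot W=0$ for
$Az=B(x,z)y-B(y,z)x$, where $B=S-\lambda$. Evaluated on $(a,b,y,z)$, with
$\Omega=W(y,z)$, this reads
\begin{align*}
(By\wedge\Omega)(x,a,b)={}&B(x,b)\Omega(y,a)-B(x,a)\Omega(y,b)\\
&+B(y,y)W(a,b,x,z)-B(y,z)W(a,b,x,y).
\end{align*}
The cyclic sum of the right-hand side over $x,a,b$ vanishes, by the symmetry
of $B$ and the first Bianchi identity. Hence $By\wedge\Omega=0$.
\end{proof}

The distribution $\D$ is parallel because $W$ is. Let $r$ be its dimension.
The assertions of the next lemma are due to Derdzinski and Roter
\cite{DR78,DR80} and Olszak \cite{O}.

\begin{lemma}\label{loc}
On every ECS manifold,
\begin{enumerate}
\item[(i)] $\D$ is null and $r\in\{1,2\}$,
\item[(ii)] each $W(x,y)$ vanishes on $\D$ and, if $r=2$, on $\D^\perp$,
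\item[(iii)] $W(v,v')=0$ whenever $v,v'$ are orthogonal to the same nonzero
$u\in\D$,
\item[(iv)] $P$ takes values in $\D$, vanishes on $\D^\perp$, and has trace
zero.
\end{enumerate}
\end{lemma}

\begin{proof}
First we show that $r\ge1$, by applying Lemma~\ref{alg} to $S_x=\nabla_xP$,
with the corresponding $U_x$ and $\lambda_x$. Part (a) states that
\[
nW(S_xy,y,z,w)=\ip yzU_x(y,w)-\ip ywU_x(y,z).
\]
Contract this in $x$ and $z$. We have $S_ey=S_ye$, and $U_e(y,e)=0$, since the
latter is a contraction of the totally symmetric tensor $\nabla P$ with three
arguments of $W$. The result is $nU_y(y,w)=U_y(y,w)$. Thus $U_x(y,w)$ is
skew-symmetric in $x,y$ and symmetric in $y,w$, and so $U_x=0$ by
Remark~\ref{braid}. Now, by (b), $W(S_xy,z)=-\lambda_xW(y,z)$ is symmetric in
$x,y$ and skew-symmetric in $y,z$, whence $\lambda_x=0$. By (b) again,
$S_xy\wedge W(z,w)$ has the same two symmetries, and so it vanishes too. Hence
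$S_xy\in\D$. As $\nabla P\ne0$ somewhere, $r\ge1$.

Next, fix a point and a nonzero $u\in\D$ at that point. By definition,
\begin{equation}\label{div}
\ip uaW(b,c)+\ip ubW(c,a)+\ip ucW(a,b)=0 .
\end{equation}
This gives (iii). Setting $a=e$ and applying (\ref{div}) to $e$, we get
$W(b,c)u=0$. For $a\in\D$, (\ref{div}) therefore reduces to $\ip uaW(b,c)=0$,
so that $\D$ is null. A nonzero $2$-form has at most two linearly independent
divisors, and if it has two, it is a multiple of their exterior product. This
completes the proof of (i) and (ii).

For (iv), we check that $P$ is admissible. Each $A=W(x,y)$ equals $u\wedge v$
for some $v$, and $\ip uv=0$ since $Au=0$. By (ii) and (\ref{div}) with $c=v$,
\[
W(Aa,b)+W(a,Ab)=\ip uaW(v,b)+\ip ubW(a,v)=0 .
\]
The same holds in the last two arguments of $W$, and so $W(x,y)\cdot W=0$.
Subtracting this from $R(x,y)\cdot W=0$ we obtain (\ref{ad1}) for $S=P$, while
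(\ref{ad2}) is already known.

Now use Lemma~\ref{alg} for $S=P$. Applying (a) to $u$, and noting that
$U(y,u)=0$ by (ii), we get $\ip yuUy=0$ for all $y$. Hence $U=0$. By (b), with
$B=P-\lambda$, the expression $By\wedge W(z,w)$ is alternating in $y,z,w$. By
(iii) it vanishes when two arguments lie in the hyperplane $u^\perp$, and so
it vanishes identically. Thus the self-adjoint operator $B$ takes values in
the null space $\D$. Therefore $B(\D^\perp)=0$, $B^2=0$, and
$0=\tr B=-2\lambda$. So $P=B$, which proves (iv).
\end{proof}

\section{Flat bundles}\label{flat}
Let $\E=\D^\perp/\D$, and let $\R$ also denote the trivial line bundle over
$M$. Since $Px\in\D\subset\D^\perp$, we may define a connection in
$\R\oplus\D^\perp$ by
\begin{equation}\label{conn}
\hn_x(\phi,v)=\bigl(d_x\phi-\ip xv,\ \nabla_xv+\phi Px\bigr).
\end{equation}
The subbundle $\R\oplus\D$ is clearly $\hn$-parallel. Formula (\ref{conn}) is
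a restriction of the conformal tractor connection \cite{BEG}, and parallel
subbundles of the form $\R\oplus\D$ appear in the work of Leistner \cite{Le}
and Lischewski \cite{Li}. It plays here the role that a different flat
connection has in \cite[Section 10]{DR08}.

\begin{lemma}\label{fl}
The bundles $\R\oplus\D$ and $\E$ admit flat connections. If $r=1$, then
$\nabla$ is flat in $\D$. If $r=2$, then $\hn$ is flat in $\R\oplus\D^\perp$.
\end{lemma}

\begin{proof}
At a point where $\nabla x=\nabla y=0$, the components of
$\hn_y\hn_x(\phi,v)$ are
\begin{gather*}
d_yd_x\phi-\ip x{\nabla_yv}-\ip y{\nabla_xv}-\phi P(x,y),\\
\nabla_y\nabla_xv-\ip xvPy
+\bigl[(d_y\phi)Px+(d_x\phi)Py+\phi(\nabla_yP)x\bigr].
\end{gather*}
The first line and the bracket are symmetric in $x,y$. As $Pv=0$, formula
(\ref{K}) shows that the curvature of $\hn$ is
\begin{equation}\label{curv}
\widehat R(x,y)(\phi,v)=\bigl(0,\,R(x,y)v-\ip xvPy+\ip yvPx\bigr)
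=\bigl(0,\,W(x,y)v\bigr).
\end{equation}
By Lemma~\ref{loc}(ii), it vanishes on $\R\oplus\D$, and on the whole bundle
if $r=2$. By Lemma~\ref{loc}(iii), $W(x,y)v$ is orthogonal to $\D^\perp$, and
so lies in $\D$. Hence the connection induced in
$(\R\oplus\D^\perp)/(\R\oplus\D)=\E$ is flat. Finally, if $u$ spans $\D$ at
some point, $P$ is a multiple of $u\otimes u$ there, and
$R(x,y)u=\ip xuPy-\ip yuPx=0$.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{pfA}
Since $TM/\D^\perp\cong\D^*\cong\D$, we have an isomorphism of vector bundles
\[
TM\,\cong\,\D\oplus\D\oplus\E .
\]
By Lemma~\ref{fl} and Remark~\ref{classes}, $p(\D)=p(\R\oplus\D)=1$ and
$p(\E)=1$. Thus $p(TM)=1$.

Let $M$ be compact. To prove that $\chi(M)=0$ we may pass to a finite
covering, and so assume $\D$ and $\E$ oriented. Then
$\mathrm e(TM)=\mathrm e(\D)^2\mathrm e(\E)=0$, because $\mathrm e(\D)=0$ if
$r=1$, and $\mathrm e(\D)^2=p_1(\D)=0$ if $r=2$.

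Finally, suppose that $\pi_1M$ is finite. Passing to the universal covering,
we may assume that $M$ is compact and simply connected. Then $n>4$, since for
$n=4$ Poincar\'e duality would give $\chi(M)=2+b_2(M)>0$. We reach a
contradiction by finding a function on $M$ with no critical point.

If $r=1$, the flat bundle $\D$ has a nonzero parallel section. Being a closed
$1$-form, it is the differential of such a function.

If $r=2$, then $\D^\perp$ is not null, as its dimension $n-2$ exceeds that of
its orthogonal complement $\D$. Since $\hn$ is flat, it has a global parallel
section $(\phi,v)$ with $\ip vv\ne0$ at some point. By (\ref{conn}), $v$ is
the gradient of $\phi$, and
\[
d_x\ip vv=-2\phi\ip{Px}v=0 .
\]
So $\ip vv$ is a nonzero constant, and $\phi$ has no critical point. \qed

\section{Proofs of Theorems~\ref{D} and~\ref{B}}\label{pfB}
These are the arguments of \cite[Lemma 1.2 and Sections 4, 5]{DR08}, now
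resting on Lemma~\ref{loc}.

\begin{proof}[Proof of Theorem~\ref{D}]
As $\D$ is null and $g$ is Lorentzian, $r=1$ and $g$ induces a definite fibre
metric in $\E$. Given a nonzero $u\in\D$, choose $z$ with $\ip uz=1$. By
Lemma~\ref{loc}(ii),(iii), $Q_u(v,v')=W(z,v,z,v')$ defines a bilinear form on
the fibre of $\E$ which does not depend on $z$, and is nonzero since $W\ne0$.
As $Q_{cu}=c^{-2}Q_u$, the condition $|Q_u|=1$ singles out a pair $\pm u$ at
each point. Parallel transport preserves these pairs. If $\D$ is trivial, an
orientation of $\D$ selects from them a parallel vector field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
It suffices to find a fibration of $M$ itself when $\D$ is trivial. Indeed, in
that case we can pull it back by the double covering of the circle, and
otherwise we use the two-fold covering that trivializes $\D$.

So let a parallel field $u$ span $\D$. Then $P=f\,u\otimes u$ for a function
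$f$. As $\nabla P$ is totally symmetric and not identically zero,
$df\wedge u=0$ and $f$ is nonconstant. On the universal covering
$\widetilde M$, write $u=dt$. A vector field $z$ on $M$ with $\ip uz=1$ lifts
to a complete field, whose flow identifies $\widetilde M$ with
$\R\times t^{-1}(0)$. Hence the levels of $t$ are connected, and $f$ lifts to
$F\circ t$ for a nonconstant smooth $F:\R\to\R$.

Deck transformations change $t$ by additive constants. These are periods of
$F$, and so they form a discrete group $G\subset\R$. Also, $G\ne0$, or else
$t$ would descend to a function without critical points on the compact
manifold $M$. Thus $t$ induces a submersion $M\to\R/G$ with connected fibres,
which is a bundle projection by Ehresmann's theorem. The fibres are the leaves
of the parallel distribution $\D^\perp$. On each of them $\nabla$ induces a
torsion-free connection with the parallel field $u$. It is flat, since
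$R(v,v')=0$ for $v,v'\in\D^\perp$ by Lemma~\ref{loc}(iii),(iv).
\end{proof}

\section{Proof of Theorem~\ref{C}}\label{pfC}
Suppose that $M$ is compact and $n=4$. We pass to a finite covering whenever
an orientation or a sign has to be chosen. Let $\Lambda$ be the bundle of
complex-valued $2$-forms, with the complex-bilinear inner product such that
$\ip{x\wedge y}\psi=\psi(x,y)$. The tensors $R$, $W$ and $K_P$ act in $\Lambda$
as self-adjoint operators, with $R(x\wedge y)=R(x,y)$, and so on.

The Hodge star splits $\Lambda$ into orthogonal parallel eigenbundles
$\Lambda^\pm$ of rank $3$. We use the following standard facts
\cite[Chapter 1, Sections G and H]{B}. They are algebraic, and after
complexification they do not depend on the signature.
\begin{enumerate}
\item[(a)] $W$ preserves $\Lambda^+$ and $\Lambda^-$, while $K_P$ interchanges
them, because $\tr P=0$.
\item[(b)] $\varphi\wedge\psi=\ip\varphi\psi\,\Theta$ for $\varphi\in\Lambda$
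and $\psi\in\Lambda^+$, where $\Theta$ is a nonzero constant multiple of the
volume form.
\item[(c)] The commutator of endomorphisms restricts on $\Lambda^+$ to a
nonzero constant multiple of the cross product.
\end{enumerate}
Choose the orientation so that $W\ne0$ on $\Lambda^+$. Any two forms in the
image of $W$ have a common divisor $u\in\D$, and hence zero exterior product.
By (b), $W(\Lambda^+)$ is a null subbundle of $\Lambda^+$, necessarily of rank
one. As $W$ is self-adjoint, $W\psi=\ip\omega\psi\,\omega$ on $\Lambda^+$, for
a nonzero null form $\omega\in\Lambda^+$. Being determined by $W$ up to a
sign, $\omega$ may be assumed globally defined and parallel.

A partition of unity gives a section $\zeta$ of $\Lambda^+$ with
$\ip\omega\zeta=1$. Subtracting $\ip\zeta\zeta\,\omega/2$ makes $\zeta$ null.
Let $\eta$ be a section of $\Lambda^+$ orthogonal to $\omega$ and $\zeta$, with
$\ip\eta\eta=1$; it is unique up to a sign. All inner products of
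$\omega,\eta,\zeta$ are constant and $\nabla\omega=0$, so that, for some
complex $1$-form $\alpha$,
\[
\nabla\eta=\alpha\otimes\omega,\qquad\nabla\zeta=-\alpha\otimes\eta .
\]
The second equality gives $d\zeta=-\alpha\wedge\eta$. The first one and the
Ricci identity give $[R(x,y),\eta]=-d\alpha(x,y)\,\omega$. By (c),
$[\eta,\zeta]=\kappa\zeta$ for a constant $\kappa\ne0$, and hence
\[
-d\alpha(x,y)=\ip{[R(x,y),\eta]}\zeta=\ip{R(x,y)}{[\eta,\zeta]}
=\kappa\,(R\zeta)(x,y).
\]
Thus $d\alpha=-\kappa(\omega+K_P\zeta)$, where $K_P\zeta\in\Lambda^-$ by (a).
Since $\alpha\wedge d\zeta=0$, (b) yields
\[
d(\alpha\wedge\zeta)=d\alpha\wedge\zeta=-\kappa\,\Theta ,
\]
contrary to Stokes's theorem. \qed

\section{Further remarks}
Lemma~\ref{loc}(i) contains Roter's theorem \cite[Theorem 2]{DR77} that ECS
metrics are indefinite, since a definite metric has no nonzero null vectors.

Outside the proof of Theorem~\ref{B}, the assumption $\nabla R\ne0$ served
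only to show that $\D\ne0$. Theorems~\ref{A}, \ref{C} and~\ref{D} therefore
hold as well for locally symmetric manifolds with $W\ne0$ and $\D\ne0$.

\end{document}
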